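\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\title{Spanning trees of large degree in biased Maker--Breaker games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the $(1:b)$ Maker--Breaker game on the edges of $K_n$ in which Maker has to build a given spanning tree of maximum degree $n^{\alpha}$. The random graph intuition predicts that she wins up to a bias of order $n^{1-\alpha}/\ln n$. We show that the true exponent is a step function of $\alpha$: if $\frac1{j+1}<\alpha<\frac1j$ for an integer $j\ge2$, then the largest bias against which she can build every such tree is $\Theta(n^{1-1/j})$. We also find trees and biases for which Maker wins but needs $\Omega(n^{5/4})$ moves. This disproves the suggestion of Ferber, Hefetz and Krivelevich that $n+o(n)$ moves suffice whenever she wins.
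\end{abstract}

\section{Introduction}

A Maker--Breaker game is specified by a finite \emph{board} and a family of its subsets, the \emph{winning sets}. In the $(1:b)$ game the players take turns, Breaker moving first. Breaker takes $b$ free elements of the board in each turn, and Maker takes one. Maker wins once she owns an entire winning set, and if this never happens the winner is Breaker. We refer to \cite{HKSS} for the general theory.

Our board is always $E(K_n)$, and two questions are usually asked about a game on this board. The first is for the \emph{threshold bias}, the largest $b$ for which Maker wins. For the Connectivity, Perfect Matching and Hamilton Cycle games it is $(1+o(1))n/\ln n$, by results of \cite{CE}, \cite{GS} and \cite{K11}. This agrees with the \emph{random graph intuition}, according to which Maker should win roughly when $G(n,1/b)$ is likely to contain a winning set.

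The second question is how many moves Maker needs. \cite{MS} proved that she builds a perfect matching in $n/2+O(b\ln b)$ moves for $b$ up to a constant fraction of the threshold, and gave bounds of a similar kind for Hamilton cycles. \cite{B1,B2} then showed that in both games she wastes only $o(n)$ moves for every $b\le(1-\eps)n/\ln n$. So in these games Maker wins fast essentially whenever she wins.

\cite{FHK} raised both questions for the \emph{Tree Embedding game}, in which a tree $T$ on $n$ vertices is given and Maker has to build a copy of it. They asked for which trees she can win, against which bias, and how fast. They proved that $n+o(n)$ moves suffice if $\Delta(T)\le n^{0.04}$ and $b\le n^{0.004}$, say, and they suggested that $n+o(n)$ moves should suffice whenever Maker wins at all.

Let $b^*(n,\Delta)$ be the largest $b$ for which Maker wins this game for every tree on $n$ vertices with maximum degree at most $\Delta$. Breaker can keep all of Maker's degrees at $O(n/b)$, so $b^*(n,\Delta)=O(n/\Delta)$. For $\Delta=n^{\alpha}$ the random graph intuition predicts the order $n/(\Delta\ln n)$, since \cite{K10} showed that $\Delta\ln n/n$ is the edge probability needed to embed an arbitrary such tree. \cite{A} confirmed that Maker wins the unbiased game up to $\Delta=cn/\ln n$. For larger bias, \cite{HY}, improving on \cite{JKS}, proved that she wins if $b\le cn/(\min\{\Delta\sqrt n,\Delta^{5\sqrt{\ln n}}\}\ln n)$. For $\Delta=n^{0.4}$, for example, these bounds place $b^*$ between about $n^{0.1}$ and $n^{0.6}$.

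Our goal is to find the order of $b^*(n,\Delta)$ for trees of large degree, and to decide whether Maker can always be fast. We begin with her side of the first problem.

\begin{theorem}\label{thm:maker}
There exists $c>0$ such that the following holds for large enough $n$. Let $j\ge2$ be an integer, and let $T$ be a tree on $n$ vertices with $\Delta(T)\le n^{1/j}/\ln^{20}n$. If $b\le c\,n^{1-1/j}/j^5$, then Maker can build a copy of $T$ in the $(1:b)$ game on $E(K_n)$.
\end{theorem}

What stops Maker from doing better is the radius of the tree rather than its degree.

\begin{theorem}\label{thm:breaker}
Let $j\ge1$ and $n\ge 8^j$. If $b\ge100\,n^{1-1/j}$, then in the $(1:b)$ game on $E(K_n)$ Breaker can prevent Maker from building any spanning tree of radius at most $j+1$.
\end{theorem}

If $(\Delta-1)^{j+1}\ge n$, there is a tree on $n$ vertices with maximum degree at most $\Delta$ and radius at most $j+1$. This gives the first two parts of the following corollary. The third is Theorem~\ref{thm:maker} with $j=\lfloor\ln n/\ln(\Delta\ln^{20}n)\rfloor$.

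\begin{corollary}\label{cor:steps}
For large enough $n$ the following hold.
\begin{enumerate}
\item[(i)] If $j\ge2$ is fixed and $n^{1/(j+1)}+1\le\Delta\le n^{1/j}/\ln^{20}n$, then $b^*(n,\Delta)=\Theta(n^{1-1/j})$.
\item[(ii)] If $\Delta\ge\sqrt n+1$, then $b^*(n,\Delta)<100$.
\item[(iii)] If $2\le\Delta\le e^{\sqrt{\ln n}}$, then $b^*(n,\Delta)=\Omega\big(n/(\Delta\ln^{25}n)\big)$.
\end{enumerate}
\end{corollary}

Turning to the duration of the game, Breaker can keep the radius large for a long time even when his bias is too small to win.

\begin{theorem}\label{thm:delay}
For every $j\ge4$ there exists $c_j>0$ such that the following holds for large enough $n$. If $n^{1-2/(2j-1)}\le b\le n^{1-1/j}$, then in the $(1:b)$ game on $E(K_n)$ Breaker can prevent Maker from building any spanning tree of radius at most $j+1$ in her first $c_j\,b^{2j-1}/n^{2j-4}$ moves.
\end{theorem}

In summary, for $\Delta=n^\alpha$ with $1/\alpha$ not an integer, the order of $b^*(n,\Delta)$ is $n^{1-1/\lfloor1/\alpha\rfloor}$. Hence the random graph intuition is wrong by a power of $n$. Next, fix $j\ge4$, let $T$ have radius $j+1$ and maximum degree $O(n^{1/(j+1)})$, and let $b$ be a small constant times $n^{1-1/j}$. Maker wins by Theorem~\ref{thm:maker}, but by Theorem~\ref{thm:delay} she needs $\Omega(n^{1+1/j})$ moves. So the suggestion of \cite{FHK} is false. This bound on the duration is tight, as the whole board is used up after $O(n^2/b)$ rounds.

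The radius was used by \cite{JKS} to construct expanders that miss some spanning trees. Games about short paths were studied by \cite{BMP} and recently by \cite{Ba}. Limiting Maker's degrees and then blocking all her threats is an idea of \cite{CE}, and our way of generating a random graph for Maker follows \cite{K11} and \cite{FKN}. The case distinction between leaves and bare paths is from \cite{K10}, and for bare paths we use the absorbing method of \cite{M14,M19}. The main new step on Maker's side is Lemma~\ref{lem:dominate}, which embeds a small part of $T$ so that the parents of its leaves dominate the whole board.

Our results do not give the order of $b^*(n,\Delta)$ for $\Delta=n^{o(1)}$, or in the polylogarithmic windows just below the jumps. It also remains open how large the bias may be if Maker has to finish in $n+o(n)$ moves.

After fixing notation, we collect our tools in Section~\ref{sec:prelim}. Theorems~\ref{thm:maker}, \ref{thm:breaker} and~\ref{thm:delay} are proved in Sections~\ref{sec:maker}, \ref{sec:breaker} and~\ref{sec:delay}, respectively.

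\subsection{Notation}
Throughout, $L=\ln n$. The graphs of Maker and Breaker are denoted by $M$ and $B$, and $d_B(v)$ is the degree of $v$ in $B$. For a vertex set $S$, let $N(S)$ be the set of vertices that have a neighbor in $S$; it may intersect $S$. A graph is \emph{$m$-joined} if it has an edge between any two disjoint sets of $m$ vertices. A path in a tree is \emph{bare} if all its inner vertices have degree two. The \emph{radius} of a tree is the least $\rho$ such that all vertices are within distance $\rho$ of some vertex.

A player whose strategy asks for fewer edges than the bias allows, or for an edge that this player already owns, claims arbitrary free edges instead. An event holds \emph{with high probability} if its probability tends to one. We assume that $n$ is large, and we do not optimize constants.

\section{Preliminaries}\label{sec:prelim}

Both players will use Beck's criterion. It remains valid if the player using it claims additional elements for other purposes.

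\begin{theorem}[\cite{Beck}]\label{thm:beck}
Let $\mathcal F$ be a family of subsets of a finite board with $\sum_{A\in\mathcal F}(1+q)^{-|A|/p}<1/(1+q)$. Then a player with bias $q$, facing an opponent with bias $p$, can claim an element of every member of $\mathcal F$, no matter who starts.
\end{theorem}

The next lemma is a variant of the box game with resets of \cite{FHK}; see also \cite{GS}. We prove it in Appendix~\ref{app:serve}.

\begin{lemma}\label{lem:serve}
Suppose that vertices of $K_n$ become active in the course of a game, each at most once. In each move Maker serves one active vertex, and a vertex stops being active after at most $s$ services. If Breaker claims at most $q$ edges before each service, then Maker can order the services so that he claims at most $4q(s+\ln 2n)$ edges at any vertex while it is active.
\end{lemma}

We embed sparse graphs by the method of \cite{FP} and \cite{Hax}, in the form developed by \cite{M19} and \cite{DKN}. A proof of the following version is in Appendix~\ref{app:extend}.

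\begin{lemma}\label{lem:extend}
Let $G$ be an $m$-joined graph, let $D\ge4$, and let $\ell=2\lceil\log_2m\rceil+1$. Let $H$ be a graph with $\Delta(H)\le D-2$ and $|V(H)|\le|V(G)|-10Dm$. Suppose that $H$ arises from a subgraph $H_0$ by repeatedly adding either a leaf, or a path of length at least $\ell$ that joins two existing vertices and has new inner vertices. Let $\varphi$ be an embedding of $H_0$ in $G$ with image $U$, and suppose that $|N(S)\setminus U|\ge D|S|$ whenever $|S|\le2m$. Then $\varphi$ extends to an embedding of $H$.
\end{lemma}

For trees with few leaves we need two more results.

\begin{lemma}[\cite{K10}]\label{lem:bare}
A tree with $n$ vertices and at most $x$ leaves contains at least $n/(k+1)-2x$ vertex-disjoint bare paths of length $k$.
\end{lemma}

\begin{lemma}[\cite{M19}]\label{lem:template}
For every large enough $h$ there is a bipartite graph $\Gamma$ of maximum degree at most $100$, with classes $X$ and $Y_0\cup Y_1$ where $|X|=3h$ and $|Y_0|=|Y_1|=2h$, that has the following property. For every $Y'\subseteq Y_1$ of size $h$, there is a perfect matching between $X$ and $Y_0\cup Y'$.
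\end{lemma}

Finally, we use the following form of Chernoff's inequality. Its last sentence follows from negative association, see \cite{DR}.

\begin{lemma}\label{lem:chernoff}
Let $\xi$ be a sum of random variables with values in $[0,h]$, and let $0<\delta\le1$ and $t>0$. If the expectations of the summands, each conditioned on the past, always add up to at most $\mu$, then $\Pr(\xi>(1+\delta)\mu+th/\delta)\le e^{-t}$. If they always add up to at least $\mu$, then $\Pr(\xi<(1-\delta)\mu-th/\delta)\le e^{-t}$. Both bounds also hold with $\mu=\mathbb E\xi$ if balls are thrown independently into bins, with arbitrary distributions, and the $i$th summand is an increasing function of the set of balls in the $i$th bin.
\end{lemma}

Unless stated otherwise, we apply this with $t=5L$, so that the failure probability is $n^{-5}$.

\section{Proof of Theorem~\ref{thm:maker}}\label{sec:maker}

Let $c=10^{-12}$ and $\Delta=\Delta(T)$, and put
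\[
\eps=\frac1{100j},\qquad N=\Big\lfloor\frac n{10j}\Big\rfloor,\qquad d=\lceil600jn^{1/j}\rceil,\qquad m=\lceil Ln^{1-1/j}\rceil,\qquad D=\lceil\Delta L^6\rceil.
\]
Let $\ell=2\lceil\log_2m\rceil+1$. From $n^{1/j}\ge\Delta L^{20}$ we get $j\le L\le\ell\le3L$, and
\begin{equation}\label{eq:par}
d\ge\Delta L^{20},\qquad Dm\le\frac{2n}{L^{13}},\qquad \Delta^{j-1}d\le\frac N{L^{17}},\qquad bjd\le\frac{\eps^2N}{10^4}.
\end{equation}
Partition $V(K_n)$ into sets $V_1,\dots,V_{j+1}$ of size $N$ and a set $V_0$, so that $|V_0|\ge0.85n$.

Call $T$ \emph{leafy} if it has at least $n/L^4$ leaves. In this case Maker will finish with a matching that attaches some of the leaves. This requires every remaining vertex to have many neighbors among the parents of these leaves, so we first single out a part of $T$ that will provide them.

Root $T$ at a vertex that is not a leaf. A \emph{bud} is a vertex of depth at least $j$ that is the parent of a leaf. For a vertex $y$, consider the buds lying exactly $j-1$ generations below $y$. If there are any, the union of the paths from $y$ to them is the \emph{branch} with \emph{top} $y$. Their number, which is at most $\Delta^{j-1}$, is the \emph{weight} of this branch.

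\begin{claim}\label{cl:branches}
If $T$ is leafy, it has a family of disjoint branches of total weight $w$, where $L^3n^{1-1/j}\le w\le2L^3n^{1-1/j}$, for which one of the following holds.
\begin{enumerate}
\item[(a)] No top is an ancestor of another, and the smallest subtree $T^*$ containing all the tops has at most $n/50$ edges.
\item[(b)] Every top has at least $\ell$ ancestors. The paths from the tops to their $\ell$th ancestors are disjoint, and each of them meets the branches only in its own top.
\end{enumerate}
\end{claim}

\begin{proof}
At most $2\Delta^j\le2n/L^{20}$ vertices have depth at most $j$. Hence there are at least $n/(2\Delta L^4)\ge L^{16}n^{1-1/j}/2$ buds, and each is counted in the weight of exactly one branch. So there is a set $Z$ of tops whose weights are within a factor two of each other and add up to at least $L^{15}n^{1-1/j}/4$. It suffices to find $|Z|/(900\ell)$ of them that satisfy (a) or (b). Indeed, both conditions force the branches to be disjoint, and as every weight is at most $n^{1-1/j}$, we can discard branches until the total weight is in the required range.

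Let $Z'$ consist of the vertices of $Z$ that have no descendant in $Z$. Suppose first that $|Z'|\ge|Z|/(8\ell)$. List $Z'$ along a depth-first tour of $T$, and split the list into $100$ intervals of almost equal size. The tour has fewer than $2n$ steps, so one of the intervals is visited within $n/50$ steps. This interval satisfies (a).

Otherwise, partition the set consisting of $Z$ and all its ancestors into $|Z'|$ descending paths. Going down each path, select every $(2\ell)$th vertex of $Z$. We select at least $|Z|/(2\ell)-|Z'|\ge|Z|/(4\ell)$ tops. The $2\ell-1$ nearest ancestors of a selected top lie on its own path, and none of them is selected. Since a branch has depth $j-1<\ell$, condition (b) holds.
\end{proof}

For leafy $T$, let $F$ be the union of these branches, and let $F_i$ be the set of its vertices that are $i-1$ generations below their top. So $F_1$ is the set of tops, and $F_j$ consists of $w$ buds.

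We now describe a randomized strategy for Maker, and show that it wins with high probability against any fixed strategy of Breaker. Then Breaker has no winning strategy, and therefore Maker has one.

In her \emph{even} moves, throughout the game, Maker uses Theorem~\ref{thm:beck} to claim an edge between any two disjoint sets of $m$ vertices. This is possible as $\binom nm^22^{-m^2/(2b)}<1/2$. So her final graph is $m$-joined. Her \emph{odd} moves are divided into two stages. In both she serves vertices in the order given by Lemma~\ref{lem:serve}, with $q=2b$.

\medskip\noindent\textbf{Stage 1.} For every vertex $v$ and every $1\le i\le j+1$, Maker secretly draws $d$ independent, uniformly random vertices of $V_i$. We view each draw $u$ as an \emph{arc} from $v$ to $u$, and count arcs with multiplicity. Initially all vertices are active. To serve $v$, Maker takes its next arc $vu$. The arc is \emph{lost} if $u=v$ or Breaker owns $\{v,u\}$. Otherwise it is \emph{won}, and she claims $\{v,u\}$. A vertex is active until all its arcs have been taken.

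\medskip\noindent\textbf{Stage 2.} This stage is played only if $T$ is leafy and (a) holds. Maker embeds $T^*$, whose leaves are the tops. She first maps a vertex of $T^*$ that is not a top to some $u\in V_0$ with $d_B(u)\le100bjd$. The image of a vertex is active as long as the vertex has an unembedded neighbor in $T^*$. To serve an active vertex $v$, she maps one such neighbor to an unused vertex $u$ for which Breaker does not own $\{v,u\}$, and claims this edge. If the neighbor is a top, $u$ is chosen uniformly at random among all such vertices of $V_1$. Otherwise she chooses $u\in V_0$ with $d_B(u)\le100bjd$.

If $T$ is leafy and (b) holds, she simply maps the tops, one at a time, to uniformly random unused vertices of $V_1$. This takes no moves.

\medskip
We analyze the two stages in turn.

\medskip\noindent\textbf{Stage 1.} For a vertex $z$ and $1\le k\le j$, consider the walk that starts at $z$ and follows a uniformly random arc into $V_k$, then one into $V_{k-1}$, and so on down to $V_1$. For $u\in V_i$ with $i\le k$, let $\mu_{z,k}(u)$ be the probability that it is at $u$ after $k-i+1$ steps. Let $a(v,u)$ be the number of arcs from $v$ to $u$. Then $\mu_{z,k}(u)=a(z,u)/d$ for $u\in V_k$, and
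\begin{equation}\label{eq:rec}
\mu_{z,k}(u)=\frac1d\sum_{v\in V_{i+1}}\mu_{z,k}(v)\,a(v,u)\qquad\text{for }u\in V_i,\ i<k.
\end{equation}

\begin{claim}\label{cl:arcs}
With high probability the following hold.
\begin{enumerate}
\item[(P1)] For $1\le i<j$, every vertex of $V_i$ receives at most $(1+\eps)d$ arcs from $V_{i+1}$.
\item[(P2)] For all vertex sets $S,S'$ there are at most $2d|S||S'|/N+3L(|S|+|S'|)$ arcs from $S$ to $S'$.
\item[(P3)] If $S\subseteq V_i$, $i\ge1$, and $1\le|S|\le\eps^2N/10$, then fewer than $6|S|/(\eps d)$ vertices send more than $\eps d$ arcs to $S$.
\item[(P4)] For all $z$, all $1\le i\le k\le j$ and all $u\in V_i$, we have $\mu_{z,k}(u)\le4/N+(5L/d)^{k-i+1}$.
\item[(P5)] For every $i\ge1$, every vertex loses at most $\eps d$ of its arcs into $V_i$.
\end{enumerate}
\end{claim}

\begin{proof}
Properties (P1) and (P2) follow from Lemma~\ref{lem:chernoff} and the union bound. For (P2) we take $\delta=1$ and $t=3L(|S|+|S'|)$.

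For (P3), let $s=|S|$, $s'=\lceil6s/(\eps d)\rceil$ and $y=eN/s$, so that $y\ge10e/\eps^2$. A given vertex sends more than $\eps d$ arcs to $S$ with probability at most $(es/(\eps N))^{\eps d}\le y^{-\eps d/3}$. There are at most $y^s\le y^{\eps ds'/6}$ choices for $S$, and at most $n^{s'}$ choices for $s'$ vertices. So the failure probability for given $i$ and $s$ is at most $(ny^{-\eps d/6})^{s'}\le n^{-3}$.

For (P4), expose the arcs into $V_k,V_{k-1},\dots$ in this order. Suppose that the distribution of the walk after $r$ steps has largest value $\theta_r$, where $\theta_0=1$. A value of the next distribution is a sum of independent terms, one for each arc. Each term is at most $\theta_r/d$, and the sum has mean $1/N$. Lemma~\ref{lem:chernoff} gives $\theta_{r+1}\le2/N+5L\theta_r/d$, and (P4) follows by induction.

By Lemma~\ref{lem:serve}, an active vertex $v$ has $d_B(v)\le8b((j+1)d+\ln2n)\le20bjd$. The endpoint of its next arc is independent of the play so far. So by~\eqref{eq:par} this arc is lost with conditional probability at most $\eps/10$, and Lemma~\ref{lem:chernoff} gives (P5).
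\end{proof}

From now on we assume (P1)--(P5).

\medskip\noindent\textbf{Stage 2.} By the end of this stage Breaker has at most $4bjdn$ edges, so at most $0.08n$ vertices have $d_B(u)>100bjd$. By Lemma~\ref{lem:serve} and~\eqref{eq:par}, every active vertex $v$ has $d_B(v)\le200bjd\le\eps^2N/50$. Hence Maker always finds a suitable vertex in $V_0$. The number of tops is at most $w\le\eps^2N/50$. So in both cases (a) and (b), the image of each top is uniformly distributed, given the past, on a set that misses at most $\eps^2N/10$ vertices of $V_1$.

\medskip
The following lemma is the heart of the proof. It involves no further moves.

\begin{lemma}\label{lem:dominate}
Let $T$ be leafy. With high probability, the map of the tops extends to an embedding $\varphi$ in $M$ of a subforest of $F$, with the following properties. Every component of the subforest contains a top, the embedded vertices of $F_i$ are mapped into $V_i$, and every vertex of $K_n$ sends at least $wd/(2N)$ won arcs to the set $A$ of images of vertices of $F_j$.
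\end{lemma}

\begin{proof}
Let $a^*(v,u)$ be the number of won arcs from $v$ to $u$. For $x\in F_i$ and $k\ge i$, let $w_k(x)\le\Delta^{k-i}$ be the number of vertices of $F_k$ that are equal to $x$ or lie below it in its branch.

We define $\varphi$ at random, level by level. Suppose that $F_i$ has been handled and $i<j$. Independently, every $x\in F_{i+1}$ whose parent has an image $u$ \emph{picks} at most one vertex of $V_{i+1}$. It picks $v$ with probability $a^*(v,u)/((1+\eps)d)$; by (P1) these probabilities add up to at most one. Each picked vertex $v$ becomes the image of one of the vertices $x$ that picked it, chosen so that $w_j(x)$ is largest. The other vertices of $F_{i+1}$ remain unembedded. Below, sums over $F_i$ run over its embedded vertices.

We first show that collisions are rare. For a vertex $z$ and $1\le i\le k<j$, let
\[
U_i(z,k)=\sum_{x\in F_i}w_{k+1}(x)\,\mu_{z,k}(\varphi(x)).
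\]
Put $r=k-i+1$, so that $1\le r\le j-1$. By (P4) and~\eqref{eq:par}, each summand is at most $4\Delta^r/N+(5L\Delta/d)^r\le L^{-18}$. A top is mapped to any given vertex with conditional probability at most $2/N$, and $|F_{k+1}|\le w$. So the conditional means of the summands of $U_1(z,k)$ add up to at most $2w/N\le L^{-15}$. For $i<k$, the sum $U_{i+1}(z,k)$ is at most the corresponding sum over all picks. The latter has independent terms, and by~\eqref{eq:rec} its mean is at most $U_i(z,k)$. Applying Lemma~\ref{lem:chernoff} with $\delta=\eps$ at each level, we find that with high probability
\[
U_i(z,k)\le(1+\eps)^j\big(L^{-15}+5jL^{-17}/\eps\big)\le\eps\qquad\text{for all }z,i,k.
\]
The expected number of vertices that pick a given $v\in V_{i+1}$ is at most $U_i(v,i)$. So we may assume that it is at most $\eps$.

Now fix a vertex $z$. For $u\in V_i$, let $\nu(u)\le\mu_{z,j}(u)$ be the probability that the walk defining $\mu_{z,j}$ reaches $u$ in step $j-i+1$ using won arcs only. Thus $\nu$ satisfies~\eqref{eq:rec} with $a^*$ in place of $a$. Let
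\[
S_i=\sum_{x\in F_i}w_j(x)\,\nu(\varphi(x)).
\]
Then $dS_j$ is the number of won arcs from $z$ to $A$. By (P4) and~\eqref{eq:par}, each summand of $S_i$ is at most $4\Delta^{j-i}/N+(5L/d)(5L\Delta/d)^{j-i}\le6L/d$.

To estimate $S_1$, we show that Breaker cannot block much of $\nu$. Let $R_1\subseteq V_1$ be any set of size at most $\eps^2N/10$. For $1\le i<j$, let $R_{i+1}$ be the set of vertices of $V_{i+1}$ that send more than $\eps d$ arcs to $R_i$. By (P3), applied $j$ times, the number of vertices that send more than $\eps d$ arcs to $R_j$ is less than
\[
N\Big(\frac6{\eps d}\Big)^j\le\frac Nn<1.
\]
In particular $z$ is not such a vertex. If the walk from $z$ ends in $R_1$, there is a first step in which it enters the set $R_i$ of its current level, and each step has this property with probability at most $\eps$. Hence $\nu(R_1)\le j\eps=0.01$. By (P5) we have $\nu(V_1)\ge(1-\eps)^j\ge0.99$. So the image of every top has conditional expected $\nu$-value at least $0.98/N$, and the conditional means of the summands of $S_1$ add up to at least $0.98w/N$.

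For $i<j$ we have
\[
S_{i+1}=\sum_{v\in V_{i+1}}\nu(v)\max\{w_j(x):x\text{ picks }v\},
\]
where an empty maximum is zero. The term of $v$ is an increasing function of the set of vertices that pick $v$. Given that $x$ picks $v$, it is the only one to do so with probability at least $1-\eps$. By the recursion for $\nu$, the mean of $S_{i+1}$ is therefore at least $\frac{1-\eps}{1+\eps}S_i\ge(1-2\eps)S_i$. We apply Lemma~\ref{lem:chernoff} with $\delta=\eps$ at each level, using its last sentence for $i\ge2$. With high probability, for all $z$ at once,
\[
S_j\ge(1-3\eps)^j\,\frac{0.98w}N-j\cdot\frac{30L^2}{\eps d}\ge\frac{0.95w}N-5jL^2n^{-1/j}\ge\frac w{2N},
\]
where the last step uses $w/N\ge10jL^3n^{-1/j}$.
\end{proof}

It remains to find $T$ in Maker's final graph $M$. By (P2), we have $a(v,u)\le7L$ for all $v,u$. Choose every vertex of $V_{j+1}$ independently with probability $L^{-5}$, and drop one of the chosen vertices if their number is odd. By (P5) and Lemma~\ref{lem:chernoff}, this yields a set $Y\subseteq V_{j+1}$ of even size, with $n/L^7\le|Y|\le n/L^5$, such that every vertex sends at least $d/(2L^5)$ won arcs to each of $Y$ and $V_{j+1}\setminus Y$. If $1\le|S|\le2m$ and $|S'|\le D|S|$, then by (P2) and~\eqref{eq:par} there are at most $(4dDm/N+6LD)|S|<d|S|/(2L^5)$ arcs from $S$ to $S'$. Hence, in $M$,
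\begin{equation}\label{eq:exp}
|N(S)\cap Y|\ge D|S|\quad\text{and}\quad|N(S)\cap(V_{j+1}\setminus Y)|\ge D|S|\qquad\text{whenever }|S|\le2m.
\end{equation}

\medskip\noindent\emph{Case 1: $T$ is leafy.} Take the embedding of Lemma~\ref{lem:dominate}. Choose a set $\Lambda$ of $s=\lceil n/L^4\rceil$ leaves of $T$ that contains a child of every vertex mapped into $A$. In case (a), the embedded part of $F$ together with $T^*$ is a subtree of $T-\Lambda$. In case (b), we also map the root of $T$ into $V_0$. Then $T-\Lambda$ arises from the embedded part by working from the root downwards, adding leaves and the paths of length $\ell$ above the tops. In both cases the image so far avoids $V_{j+1}$, and $s\ge|Y|+10Dm$. By~\eqref{eq:exp} and Lemma~\ref{lem:extend}, the embedding extends to an embedding of $T-\Lambda$ in $M-Y$.

Let $Y'\supseteq Y$ be the set of the $s$ unused vertices, and let $A'\supseteq A$ be the set of images of the parents of $\Lambda$. Every set $S'\subseteq Y'$ of size at most $m$ has at least $|S'|$ neighbors in $A$. Otherwise (P2) would allow at most $(2dm/N+6L)|S'|\le8dm|S'|/N$ won arcs from $S'$ to $A$, which contradicts Lemma~\ref{lem:dominate}, as $w>16m$.

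Each vertex of $A'$ needs between $1$ and $\Delta$ leaves, and the total need is $s$. We check Hall's condition for a set $S\subseteq A'$. If $|S|\le m$, it follows from~\eqref{eq:exp}. If $|S|>m$, then $S'=Y'\setminus N(S)$ has fewer than $m$ vertices, since $M$ is $m$-joined. So $S'$ has at least $|S'|$ neighbors in $A'\setminus S$, and the total need of $S$ is at most $s-|S'|=|N(S)\cap Y'|$. Thus all the leaves can be attached, and $M$ contains $T$.

\medskip\noindent\emph{Case 2: $T$ is not leafy.} Let $\lambda=\lceil L^3\rceil$. By Lemma~\ref{lem:bare}, $T$ has at least $n/(2\lambda)$ disjoint bare paths with $\lambda$ inner vertices each. Write $|Y|=2h$ and $r=10Dm$, so that $100\ell r\le h\le n/L^5$. Let $\Gamma$ be the graph of Lemma~\ref{lem:template}. Assign one of the bare paths, $P_x$, to each $x\in X$. By shortening some of the others, obtain a family $\mathcal Q$ of bare paths, each with at least $\lambda/2$ inner vertices, that have exactly $h+r$ inner vertices in total.

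We define a graph $H$. Delete from $T$ the inner vertices of all the paths $P_x$ and of all the paths in $\mathcal Q$, and add $Y_0\cup Y_1$ as a set of new vertices. For every edge $xy$ of $\Gamma$ with $x\in X$, add an \emph{absorber}. It consists of a new cycle through $y$,
\[
y,\ p_0,\ p_1,\dots,p_\ell,\ p^*,\ q_\ell,\dots,q_1,\ y,
\]
and of a new path of length $\ell$ from $p_i$ to $q_i$, called a rung, for each $1\le i\le\ell$. Start with either $p_0p_1$ or $p_0yq_1$, and then alternately cross a rung and take one step along the cycle towards $p^*$. This gives two paths from $p_0$ to $p^*$. Both cover all the new vertices of the absorber, and only the second covers $y$.

For each $x$, link the at most $100$ absorbers of $x$ into a chain between the two ends of $P_x$, entering each at $p_0$ and leaving it at $p^*$. For the links use new paths of length at least $\ell$. An absorber has at most $2\ell^2$ vertices, so we can choose the lengths so that the chain has exactly $\lambda-1$ new vertices. Then for each neighbor $y$ of $x$ in $\Gamma$, the chain together with $y$ contains a path that can replace $P_x$.

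The graph $H$ has $n-3h\lambda-(h+r)+4h+3h(\lambda-1)=n-r$ vertices, and its maximum degree is at most $\max\{\Delta,200\}$. Let $H_0$ be the edgeless graph on $Y_0\cup Y_1$ and one vertex from each component of what remains of $T$. Map $Y_1$ onto $Y$, and the rest of $H_0$ into $V_0$. By~\eqref{eq:exp} and Lemma~\ref{lem:extend}, this extends to an embedding of $H$ in $M$. Let $Z$ be the set of the $r$ unused vertices.

Choose $r$ inner vertices of the paths in $\mathcal Q$ that are at distance at least $\ell$ from each other and from the ends of these paths, and map them onto $Z$. Consider the subgraph of $M$ induced by $Y$, $Z$ and the images of these ends. By~\eqref{eq:exp}, and since $h\ge10Dm$, Lemma~\ref{lem:extend} completes the paths of $\mathcal Q$ in this subgraph. This covers $Z$ and exactly $h$ vertices of $Y$. By Lemma~\ref{lem:template}, the other $h$ vertices of $Y$, together with the image of $Y_0$, can be matched to $X$. Each chain absorbs the vertex matched to it, and we obtain a copy of $T$ in $M$. \qed

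\section{Proof of Theorem~\ref{thm:breaker}}\label{sec:breaker}

We start with the part of Breaker's strategy that is common to this section and the next. He splits the vertices into \emph{groups} of size three or four. When an edge of Maker meets a group for the first time, he chooses a vertex of the group that is not on this edge. This vertex and each other vertex of the group become \emph{partners}.

A \emph{short path} is a path of length at most $j+1$ in $M$ between two partners. If there is no short path, then every vertex either is isolated or has a partner at distance more than $j+1$. In that case $M$ has no spanning tree of radius at most $j+1$. A \emph{threat} is a free edge whose addition to $M$ would create a short path.

Let $\deg(g)$ be the number of Maker's edges that meet the group $g$. A \emph{trail} of length $a$ from $g$ is a sequence $e_1,\dots,e_a$ of distinct edges of $M$ for which there are groups $g=g_0,g_1,\dots,g_a$ such that $e_i$ has one end in $g_{i-1}$ and the other in $g_i$. Let $W_a(g)$ be the number of such trails, with $W_0(g)=1$.

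\begin{lemma}\label{lem:threats}
Suppose that there is no short path and no threat, and that Maker claims an edge $f$ with ends in the groups $g$ and $g'$. Then there is still no short path, and the number of threats is at most
\[
6+16\sum_{a+a'\le j-1}W_a(g)\,W_{a'}(g'),
\]
where the trails are counted before her move.
\end{lemma}

\begin{proof}
The edge $f$ was not a threat, so there is no short path between old partners. Every new pair of partners contains an isolated vertex, so there is none between new partners either.

At most six threats are edges between new partners. Let $e$ be any other threat, and let $P$ be a short path that it would create. Then $P$ contains $f$. For old partners, this is because $e$ was not a threat before. For new partners, $P$ has at least two edges, and $f$ is the only edge of $M$ that meets their group.

The ends of $P$ lie in the same group, so we may view $P$ as a closed walk on the groups. Deleting $e$ and $f$ from it leaves a trail from $g$ and a trail from $g'$, of total length at most $j-1$. These trails end in the groups of the two ends of $e$, so they determine $e$ up to $16$ choices.
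\end{proof}

Breaker limits the degrees by the following rule, which depends on an integer $b_1$.

\medskip\noindent\textbf{Degree rule.} For each of the at most two groups met by Maker's last edge, Breaker claims $b_1$ free edges meeting that group, or all of them if there are fewer.

\medskip
At most $4n$ edges meet a group, so this rule guarantees that $\deg(g)\le4n/b_1+1$.

To prove Theorem~\ref{thm:breaker}, take $b_1=\lceil32n^{1-1/j}\rceil$. Since $n^{1/j}\ge8$, we get $\deg(g)\le n^{1/j}/4$, and hence $W_a(g)\le(n^{1/j}/4)^a$. By Lemma~\ref{lem:threats}, a move of Maker creates at most
\[
6+16j^24^{1-j}n^{1-1/j}\le22n^{1-1/j}
\]
threats. As $2b_1+22n^{1-1/j}\le b$, Breaker can follow the degree rule and claim all the threats in every turn. So Maker never builds a short path. \qed

\section{Proof of Theorem~\ref{thm:delay}}\label{sec:delay}

We keep the terminology of Section~\ref{sec:breaker}. Breaker's bias is now too small to answer all the threats that a degree bound allows. He makes up for this by ensuring that Maker can only play at groups with few trails of length two.

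Let $\eta>0$ be a small constant depending on $j$, and put
\[
K=\frac nb,\qquad h=\frac{\eta n}{K^{j-1}},\qquad \tau=\eta bh^2=\frac{\eta^3b^{2j-1}}{n^{2j-4}},\qquad b_1=\Big\lfloor\frac b7\Big\rfloor.
\]
The assumption on $b$ says that $K^{j-1/2}\le n\le K^j$. So $\eta\sqrt K\le h\le\eta K$ and $\tau\le K^{j+1}$. We show that Maker builds no short path in her first $\tau$ moves. Constants implicit in $O(\cdot)$ depend only on $j$.

A group $g$ is \emph{medium} if $\deg(g)\ge h/2$, \emph{heavy} if $\deg(g)\ge h$, and \emph{live} if some free edge meets it. Let $\sigma(g)$ be the number of trails $e_1,e_2$ from $g$ in which $e_2$ was claimed after $e_1$. In each turn Breaker does the following. Whenever fewer free edges of the required kind are left, he takes them all.
\begin{enumerate}
\item[(1)] He follows the degree rule. Thus $\deg(g)\le30K$ for all $g$.
\item[(2)] He claims $b_1$ edges according to Theorem~\ref{thm:beck}, to ensure that for all vertex sets $S,S'$ the number $e_M(S,S')$ of Maker's edges with one end in $S$ and the other in $S'$ satisfies
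\begin{equation}\label{eq:sparse}
e_M(S,S')\le10\big(|S||S'|/b_1+L(|S|+|S'|)\big).
\end{equation}
\item[(3)] For each medium group $g$ met by Maker's last edge, he claims $b_1$ edges between $g$ and the groups that became medium no later than $g$, including $g$ itself.
\item[(4)] Among the groups that were live right after Maker's move, he selects one with the largest value of $\sigma$, and claims $b_1$ edges meeting it. We say that he \emph{attacks} this group.
\item[(5)] He claims all the threats.
\end{enumerate}

Rules (1)--(4) take at most $6b_1$ edges. To justify (2), let $k$ be the least integer exceeding the right side of~\eqref{eq:sparse}. The $k$-sets of edges between $S$ and $S'$ contribute at most
\[
\binom{|S||S'|}kb_1^{-k}\le(e/10)^k\le n^{-10(|S|+|S'|)}
\]
to the sum in Theorem~\ref{thm:beck}, so the whole sum is less than $1/(1+b_1)$. It remains to show that rule (5) takes at most $b_1$ edges. We bound the two kinds of trails of length two separately.

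\begin{claim}\label{cl:early}
From any group there are $O(hK)$ trails $e_1,e_2$ in which $e_2$ was claimed before $e_1$.
\end{claim}

\begin{proof}
There are at most $4\tau/h=4\eta bh$ medium groups. So rule (3) applies to a given group $g$ at most $64\eta bh/b_1+1\le h/4$ times before all the edges that it concerns have been claimed. This happens before $g$ becomes heavy. Hence Maker never claims an edge whose two ends lie in groups that are already heavy.

Consider a trail $e_1,e_2$ from $g$ in which $e_2$ is the older edge, and let $g_1$ be the group that $e_1$ leads to. If $g_1$ was not heavy before $e_1$ was claimed, there are at most $30K$ choices for $e_1$ and then at most $h$ for $e_2$. Otherwise $g$ was not heavy at that moment, so there are at most $h+1$ choices for $e_1$ and at most $30K$ for $e_2$.
\end{proof}

\begin{claim}\label{cl:late}
Right after each of Maker's first $\tau$ moves, every live group $g$ has $\sigma(g)<(3j+5)hK$.
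\end{claim}

\begin{proof}
Consider a period of $s\le\tau$ consecutive moves of Maker. Let $\mathcal U$ be the set of groups whose value of $\sigma$ grows by at least $hK$ in this period. For $1\le i\le30K$, let $\mathcal W_i$ be the set of groups whose degree grows by at least $i$, so that $\sum_i|\mathcal W_i|\le2s$. The growth of $\sigma(g)$ is at most the sum, over all edges $e_1$ that meet $g$ at the end of the period, of the growth of the degree of the group that $e_1$ leads to. By~\eqref{eq:sparse},
\[
|\mathcal U|\,hK\le2\sum_{i\le30K}e_M\Big(\bigcup\mathcal U,\bigcup\mathcal W_i\Big)=O\Big(\frac{|\mathcal U|s}b+LK|\mathcal U|+Ls\Big).
\]
Since $s/b\le\eta h^2\le\eta^2hK$ and $L=o(h)$, the first two terms on the right can be absorbed by the left side. This gives $|\mathcal U|=O(Ls/(hK))$. A group is no longer live after $30K$ attacks. So the total number of attacks on groups of $\mathcal U$ is $O(Ls/h)$, which is at most $sK^{-1/3}$.

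By time $t$ we mean the moment right after Maker's $t$th move, time $0$ being the start of the game. Suppose that the claim fails at time $t$. For $1\le i\le3j+5$, let $t_i<t$ be the last time up to $t$ at which all live groups had $\sigma<ihK$. Then $t_1\le t_2\le\dots\le t_{3j+5}$. At each of the times $t_{i+1}+1,\dots,t$, Breaker attacks a group with $\sigma\ge(i+1)hK$. This group was also live at time $t_i$, when it had $\sigma<ihK$. So it belongs to the set $\mathcal U$ of the period from $t_i$ to $t$, and therefore
\[
t-t_{i+1}\le K^{-1/3}(t-t_i).
\]
It follows that $1\le t-t_{3j+5}\le K^{-(3j+4)/3}\tau\le K^{-1/3}$, a contradiction.
\end{proof}

The groups $g,g'$ met by a new edge of Maker were live after her previous move. By Claims~\ref{cl:early} and~\ref{cl:late}, both $W_2(g)$ and $W_2(g')$ are $O(hK)$ before the new move. Consider the terms of the sum in Lemma~\ref{lem:threats}. If $a+a'\le j-2$, the term is $O(K^{j-2})$ by the degree rule. If $a+a'=j-1$, then $a\ge2$ or $a'\ge2$, because $j\ge4$. So the term is $O(hK\cdot K^{j-3})$. Altogether the move creates
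\[
O(hK^{j-2})=O(\eta b)
\]
threats, which is at most $b_1$ if $\eta$ is small enough. Hence Breaker can follow rule (5), and the theorem holds with $c_j=\eta^3$. \qed

\begin{thebibliography}{99}\small

\bibitem[Adamski et~al.(2023)]{A}
G.~Adamski, S.~Antoniuk, M.~Bednarska-Bzd\c{e}ga, D.~Clemens, F.~Hamann and Y.~Mogge. Tree universality in positional games. arXiv:2312.00503, 2023.

\bibitem[Balogh et~al.(2009)]{BMP}
J.~Balogh, R.~Martin and A.~Pluh\'ar. The diameter game. \emph{Random Structures Algorithms}, 35:369--389, 2009.

\bibitem[Barkey et~al.(2026)]{Ba}
J.~Barkey, B.~Borchardt, D.~Clemens, M.~Maksimovi\'c, M.~Mikala\v{c}ki and M.~Stojakovi\'c. Rainbow connectivity Maker-Breaker game. arXiv:2603.09770, 2026.

\bibitem[Beck(1982)]{Beck}
J.~Beck. Remarks on positional games.~I. \emph{Acta Math. Acad. Sci. Hungar.}, 40:65--71, 1982.

\bibitem[Brustle et~al.(2020a)]{B1}
N.~Brustle, S.~Clusiau, V.~V. Narayan, N.~Ndiaye, B.~Reed and B.~Seamone. The speed and threshold of the biased perfect matching game. arXiv:2012.04289, 2020.

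\bibitem[Brustle et~al.(2020b)]{B2}
N.~Brustle, S.~Clusiau, V.~V. Narayan, N.~Ndiaye, B.~Reed and B.~Seamone. The speed and threshold of the biased Hamilton cycle game. arXiv:2012.04302, 2020.

\bibitem[Chv\'atal and Erd\H{o}s(1978)]{CE}
V.~Chv\'atal and P.~Erd\H{o}s. Biased positional games. \emph{Ann. Discrete Math.}, 2:221--229, 1978.

\bibitem[Dragani\'c et~al.(2022)]{DKN}
N.~Dragani\'c, M.~Krivelevich and R.~Nenadov. Rolling backwards can move you forward: on embedding problems in sparse expanders. \emph{Trans. Amer. Math. Soc.}, 375:5195--5216, 2022.

\bibitem[Dubhashi and Ranjan(1998)]{DR}
D.~Dubhashi and D.~Ranjan. Balls and bins: a study in negative dependence. \emph{Random Structures Algorithms}, 13:99--124, 1998.

\bibitem[Ferber et~al.(2012)]{FHK}
A.~Ferber, D.~Hefetz and M.~Krivelevich. Fast embedding of spanning trees in biased Maker-Breaker games. \emph{European J. Combin.}, 33:1086--1099, 2012.

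\bibitem[Ferber et~al.(2015)]{FKN}
A.~Ferber, M.~Krivelevich and H.~Naves. Generating random graphs in biased Maker-Breaker games. \emph{Random Structures Algorithms}, 47:615--634, 2015.

\bibitem[Friedman and Pippenger(1987)]{FP}
J.~Friedman and N.~Pippenger. Expanding graphs contain all small trees. \emph{Combinatorica}, 7:71--76, 1987.

\bibitem[Gebauer and Szab\'o(2009)]{GS}
H.~Gebauer and T.~Szab\'o. Asymptotic random graph intuition for the biased connectivity game. \emph{Random Structures Algorithms}, 35:431--443, 2009.

\bibitem[Han and Yang(2022)]{HY}
J.~Han and D.~Yang. Spanning trees in sparse expanders. arXiv:2211.04758, 2022.

\bibitem[Haxell(2001)]{Hax}
P.~E. Haxell. Tree embeddings. \emph{J. Graph Theory}, 36:121--130, 2001.

\bibitem[Hefetz et~al.(2014)]{HKSS}
D.~Hefetz, M.~Krivelevich, M.~Stojakovi\'c and T.~Szab\'o. \emph{Positional Games}. Birkh\"auser, 2014.

\bibitem[Johannsen et~al.(2013)]{JKS}
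D.~Johannsen, M.~Krivelevich and W.~Samotij. Expanders are universal for the class of all spanning trees. \emph{Combin. Probab. Comput.}, 22:253--281, 2013.

\bibitem[Krivelevich(2010)]{K10}
M.~Krivelevich. Embedding spanning trees in random graphs. \emph{SIAM J. Discrete Math.}, 24:1495--1500, 2010.

\bibitem[Krivelevich(2011)]{K11}
M.~Krivelevich. The critical bias for the Hamiltonicity game is $(1+o(1))n/\ln n$. \emph{J. Amer. Math. Soc.}, 24:125--131, 2011.

\bibitem[Mikala\v{c}ki and Stojakovi\'c(2018)]{MS}
M.~Mikala\v{c}ki and M.~Stojakovi\'c. Fast strategies in biased Maker--Breaker games. \emph{Discrete Math. Theor. Comput. Sci.}, 20(2), \#6, 2018.

\bibitem[Montgomery(2014)]{M14}
R.~Montgomery. Embedding bounded degree spanning trees in random graphs. arXiv:1405.6559, 2014.

\bibitem[Montgomery(2019)]{M19}
R.~Montgomery. Spanning trees in random graphs. \emph{Adv. Math.}, 356:106793, 2019.

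\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:serve}}\label{app:serve}

For an active vertex $v$, let $x(v)=e(v)/(4q)-s(v)$. Here $e(v)$ is the number of edges that Breaker has claimed at $v$ since it became active, and $s(v)$ is the number of times it has been served. Maker always serves a vertex for which $x(v)$ is largest. Let $\Phi$ be the sum of $e^{x(v)}$ over the active vertices.

Between two services Breaker raises the values $x(v)$ by at most $1/2$ in total. Let $x^*$ be the largest value after he has done so. Since $e^x-e^{x-\delta}\le\delta e^x$, he increases $\Phi$ by at most $e^{x^*}/2$. The next service decreases $\Phi$ by at least $(1-1/e)e^{x^*}\ge e^{x^*}/2$. Each activation adds one to $\Phi$, so $\Phi\le n$ after every service. Just before a service we then have $e^{x^*}\le\Phi\le n+e^{x^*}/2$, that is, $x^*\le\ln2n$. Therefore $e(v)\le4q(s+\ln2n)$. \qed

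\section{Proof of Lemma~\ref{lem:extend}}\label{app:extend}

We maintain a set $U$ of used vertices and a quota $q(x)$ for every vertex $x$. Initially $U$ is the given image and all quotas equal $D$. Let
\[
f(S)=|N(S)\setminus U|-\sum_{x\in S}q(x).
\]
The state is \emph{good} if $f(S)\ge0$ whenever $|S|\le2m$, so the initial state is good. We say that $x$ \emph{takes} an unused neighbor $y$ if we add $y$ to $U$ and decrease $q(x)$ by one. Any earlier step of this kind can be undone without spoiling a good state, as releasing $y$ increases $|N(S)\setminus U|$ for every $S$ that contains $x$.

Suppose that the state is good, at least $(2D+4)m$ vertices are unused, and $q(x)\ge1$. We show that $x$ can take a neighbor so that the state remains good. Call $S$ \emph{critical} if $|S|\le2m$ and $f(S)=0$. If $m\le|S|\le2m$, then $N(S)$ misses fewer than $3m$ vertices, so $f(S)>0$. Hence critical sets have fewer than $m$ vertices. As $f$ is submodular, the union of two critical sets is critical. So the union $S^*$ of all critical sets that avoid $x$ is critical. From $f(S^*\cup\{x\})\ge0$ we see that $x$ has a neighbor $y\notin U\cup N(S^*)$. Taking $y$ decreases $f(S)$, by one, only if $x\notin S$ and $y\in N(S)$. No such set is critical, so the state remains good.

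This shows how to add a leaf. It also reduces the addition of a longer path to that of a path of length exactly $\ell$. For the latter, grow disjoint complete binary trees of depth $\lceil\log_2m\rceil$ from its two ends. Each has at least $m$ leaves, so some edge of $G$ joins a leaf of one to a leaf of the other. This edge completes a path of length $\ell$. We keep this path, and undo the steps that produced the other vertices of the two trees.

The two trees have at most $8m$ vertices, so at least $10Dm-8m\ge(2D+4)m$ vertices are unused at all times. No vertex ever needs more than $\Delta(H)+2\le D$ units of its quota. Hence all of $H$ gets embedded. \qed

\end{document}
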